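# The lifetime of scattering induced spatial superpositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Far-field scattering localizes the relative positions of three or more particles only up to a superposition of a configuration and its mirror image. We solve the decay of this superposition in the limit of fast scattering, for any particle number, dimension and initial state. If opposite momentum transfers are equally likely, the lifetime scales with the scattering rate as $\Gamma^{-1/2}$, and the coherence is an explicit ratio of determinants built from the classical and quantum Fisher information of one probe. Otherwise radiation pressure shortens the lifetime to $\Gamma^{-3/5}$, and the coherence falls as the exponential of the fifth power of time. In both cases we derive the shape of the localized state and the full distribution of the weights of its two branches.

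## I. Introduction

A left hand and a right hand have the same internal distances, yet an everyday object is always found in one form or the other. An observer who learns only about distances cannot account for this directly, because such observations never reveal which form is present. In this article we calculate how long the choice takes when the observations are made by scattering.

Scattering is a standard source of decoherence [1,2], and recording where the probes go localizes two particles relative to each other [3,4]. Douglas and Burnett found that with more particles the process stalls at a superposition of configurations that share a diffraction pattern [5,6]. They simulated three particles on a line and saw one configuration eventually win. They attributed this to recoil followed by free motion, but gave no law for the decay.

Related problems have since been treated rigorously. Without free motion, repeated measurement of a continuous observable produces a Gaussian peak [7]. In finite dimension there are results on the effect of a weak Hamiltonian [8] and on the occurrence and rate of purification [9,10]. Direct Gaussian monitoring of position is also well understood [11–14], including the collapse of two separated packets [13]. None of these gives the lifetime required here. The spectrum is continuous, the measurement is strongly non-Gaussian, and the two alternatives are exactly indistinguishable until the particles move.

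Here we derive this lifetime, starting from an arbitrary delocalized state. We show that the only superposition that forms is that of a mirror pair, that its decay follows one of two laws, and that a simple symmetry of the probe beam decides between them. Both lifetimes are much shorter than the free evolution time set by the recoil frequency, and both decrease as the scattering becomes faster.

## II. Scattering from $N$ particles

We use the model of Ref. [5], with $N\ge3$ identical particles of mass $m$ in $d$ dimensions. Probes of wave number $k_i$ arrive at intervals $dt$. We measure lengths in units of $1/k_i$ and define
$$\omega=\hbar k_i^2/m,\qquad \tau=\omega\,dt .$$
For a given record of detections the center of mass evolves unitarily, so we work in the relative configuration space
$$\mathcal E=\Big\{R=(r_1,\dots,r_N):\ \textstyle\sum_jr_j=0\Big\}.$$
The evolution between probes is $U=e^{-i\tau P^2/2}$, with $P=-i\nabla$ on $\mathcal E$.

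Let $\nu$ be the probability distribution of the wave vector $k\in\mathbb R^d$ transferred to a single scatterer. We assume that $\nu$ has bounded support and is a finite mixture of distributions, each having a density on $\mathbb R^d$ or, for $d\ge2$, on a sphere. This covers confined particles as well as elastic scattering in free space.

An outcome $y$ is either a value of $k$ or a non-scattering event $\varnothing$. It multiplies the wavefunction by
$$M_k=g\rho_k,\qquad \rho_k(R)=\sum_je^{ik\cdot r_j},\qquad M_\varnothing=\Big(1-g^2\!\int|\rho_k|^2d\nu\Big)^{1/2},\tag{1}$$
where $0<gN<1$. The single-particle scattering rate is $\Gamma=g^2/dt$.

We write $\int dy$ for integration over $\nu$ plus the term $y=\varnothing$. Then $M(R)$ is a unit vector in $L^2(dy)$ with bounded derivatives of every order. It is invariant under permutations and satisfies $M(-R)=\overline{M(R)}$. After $n$ probes the amplitude is
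$$\Psi_n=M_{y_n}U\cdots M_{y_1}U\psi_0 .\tag{2}$$
Its square $|\Psi_n|^2$ is the joint probability density of the record and the final configuration. Normalizing $\Psi_n$ for a fixed record gives the conditional state $\psi_n$.

The initial state $\psi_0$ is arbitrary, with density $\varrho=|\psi_0|^2$ symmetric under permutations. It may take values in an auxiliary Hilbert space that describes the center of mass, spin or a purification.

We call $-R$ the mirror image of $R$. To label the two forms we fix a unit vector $e$ and put $\chi(R)=\operatorname{sgn}\sum_j(e\cdot r_j)^3$. Let $w_\pm$ be the probability of $\chi=\pm1$ in the state $\psi_n$. For a pure state, $2\sqrt{w_+w_-}$ is the largest fringe visibility that the two branches can produce, and we call it the coherence.

Three properties of a single probe enter the result. Write $\nabla M_y/M_y=\alpha_y+i\beta_y$, and let $\mathbb E_R$ be the average with weight $|M_y(R)|^2dy$. Define
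$$F=4\,\mathbb E_R\,\alpha\alpha^T,\qquad B=4\,\mathbb E_R\,\beta\beta^T,\qquad f=\mathbb E_R\,\beta=\operatorname{Im}\langle M,\nabla M\rangle .\tag{3}$$
Here $F$ is the Fisher information of one detection. The vector $\beta_y$ is the momentum kick given to the relative coordinates, and $f$ is its mean. All three quantities in Eq. (3) are even in $R$, and $\mathbb E_R\alpha=0$.

We call the scattering *balanced* if $\nu$ is invariant under $k\to-k$. A line of particles probed at normal incidence is balanced, while free particles in a single beam are not. Since $M_{-k}=\overline{M_k}$, in the balanced case $\langle M(R),M(R')\rangle$ is real, $f=0$ and $\mathbb E_R\,\alpha\beta^T=0$. The matrix $F+B$ is then the quantum Fisher information of the outgoing probe.

Let $G$ be the group generated by permutations and inversion. Let $\mathcal E_0$ consist of the configurations with $\chi\neq0$ that obey no nontrivial integer relation $\sum c_jr_j=0$ with $\sum c_j=0$ and $\sum|c_j|\le6$. This set is open, $G$-invariant and of full measure. Part (b) of the next lemma is a version of a known uniqueness property of generic point sets [15].

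**Lemma.** *Let $R\in\mathcal E_0$.*

*(a) $M_y(R)\ne0$ for almost every $y$.*

*(b) If $|M_k(R')|=|M_k(R)|$ for almost every $k$, then $R'\in GR$.*

*(c) $F$ and $B$ are positive definite, already from the scattering outcomes alone.*

*Moreover, for unbalanced scattering $f\ne0$ almost everywhere.*

*Proof.* We first show that a finite sum $\sum_v(c_v+b_v\cdot k)e^{ik\cdot v}$, with distinct $v$ and coefficients not all zero, is nonzero $\nu$-almost everywhere. By analyticity it is enough that it does not vanish identically. On $\mathbb R^d$ this is the linear independence of exponential monomials. On a sphere, continue a great circle to $k=k_0+k_1(e_1\cosh t-ie_2\sinh t)$. For generic orthonormal $e_1,e_2$, no nonzero prefactor vanishes identically and the numbers $e_2\cdot v$ are distinct. One term then dominates as $t\to\infty$. This proves the claim, and with it (a).

In (b), the claim shows that $R'$ and $R$ have the same differences $r_{jl}=r_j-r_l$, counted with multiplicity. Thus $r'_j-r'_1=r_{a_j}-r_{b_j}$ for $N-1$ distinct pairs with $a_j\ne b_j$. The difference of any two of these vectors is again a difference of $R$. As $R\in\mathcal E_0$, any two pairs must therefore share their first index or their second.

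If one pair shared its first index with a second pair and its second index with a third, the latter two would share neither. So all pairs have the same first index or all have the same second. Hence $R'$ is a permutation of $-R$ or of $R$.

For (c), a direction $v\in\mathcal E$ gives
$$\overline{\rho_k}\;v\cdot\nabla\rho_k=\sum_{j<l}\big[-k\cdot(v_j-v_l)\sin(k\cdot r_{jl})+i\,k\cdot(v_j+v_l)\cos(k\cdot r_{jl})\big].\tag{4}$$
The vectors $\pm r_{jl}$ are distinct. So the real part vanishes almost everywhere only if all $v_j-v_l=0$, and the imaginary part only if all $v_j+v_l=0$. For $N\ge3$ either condition gives $v=0$.

Finally, $f$ is analytic, so it is nonzero almost everywhere unless it vanishes identically. Suppose it does, and take $v=(u,-u,0,\dots)$ and $r_3=\dots=r_N$ in Eq. (4). This shows that $\int k\cos(k\cdot r)\,d\nu$ is independent of $r$. It is the gradient of the bounded odd function $\int\sin(k\cdot r)\,d\nu$, which must then be zero. Hence $\nu$ is balanced. ∎

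## III. Collapse of the mirror superposition

The kick $\beta_y$ is the same at $R$ and at $-R$, whereas remaining mirror images would require opposite kicks. The two branches therefore drift out of mirror symmetry, which is the mechanism proposed in Ref. [5]. After $n$ probes the mismatch is of order $\tau n^{3/2}$ if the kicks average to zero, and $\tau n^2$ if they do not. The record resolves distances of order $n^{-1/2}$. This suggests the scales
$$\epsilon=\begin{cases}\tau^{1/4}&\text{balanced},\\ \tau^{1/5}&\text{unbalanced},\end{cases}\qquad n=\lfloor s/\epsilon^2\rfloor .$$
The exact result involves the entire function
$$S(z)=\sum_{j\ge0}\frac{z^j}{(4j+1)!},\qquad S(u^4)=\frac{\sinh u+\sin u}{2u}.\tag{5}$$

**Theorem.** *Fix $\psi_0$, the scattering model and $s>0$, and let $\tau\to0$.*

*(i) There are record-dependent centers $R_\pm$, with $\chi(R_\pm)=\pm1$ and $|R_++R_-|\le\epsilon\ln(1/\epsilon)$, such that the mean $L^1$ distance between $|\psi_n|^2$ and the permutation average of $\sum_\pm w_\pm\,\mathcal N(R_\pm,\epsilon^2\Sigma)$ tends to zero. Here $\mathcal N$ is the Gaussian density with the given mean and covariance. With $F=F(R_+)$ and $u=sF^{1/2}$,*
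$$\Sigma=F^{-1/2}\,\frac{\cosh u+\cos u}{\sinh u+\sin u}\ \ \text{(balanced)},\qquad \Sigma=(sF)^{-1}\ \ \text{(unbalanced)}.\tag{6}$$

*(ii) The weights converge in distribution to the following law. Draw $R$ from $\varrho$, and give the branch $\chi(R)$ the weight*
$$\Big[1+\frac{\varrho(-R)}{\varrho(R)}\,e^{-2Q-2\sqrt Q\,Z}\Big]^{-1},\tag{7}$$
*where $Z$ is an independent standard normal variable. Given $R$, the variable $Q\geq0$ is specified by*
$$\mathbb E\,e^{-zQ/2}=\left[\frac{\det S(s^4F^2)}{\det S\big(s^4F(F+zB)\big)}\right]^{1/2}\ \ \text{(balanced, }z\ge0),\qquad Q=\frac{s^5}{45}\,f\cdot Ff\ \ \text{(unbalanced)}.\tag{8}$$

*(iii) The mean coherence satisfies*
$$\mathbb E\,2\sqrt{w_+w_-}\ \longrightarrow\ \int dR\,\sqrt{\varrho(R)\varrho(-R)}\;\mathcal C_R(s),\tag{9}$$
*where*
$$\mathcal C_R(s)=\left[\frac{\det S(s^4F^2)}{\det S\big(s^4F(F+B)\big)}\right]^{1/2}\quad\text{(balanced)},\tag{10}$$
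$$\mathcal C_R(s)=\exp\!\big(-s^5f\cdot Ff/90\big)\quad\text{(unbalanced)}.\tag{11}$$

Equation (10) starts as $1-s^4\operatorname{tr}(FB)/240$. At large $s$ it behaves as
$$\mathcal C_R\simeq\Big[\frac{\det(F+B)}{\det F}\Big]^{1/8}\exp\Big\{-\frac s2\Big[\operatorname{tr}\big(F(F+B)\big)^{1/4}-\operatorname{tr}F^{1/2}\Big]\Big\}.\tag{12}$$
The decay rate is strictly positive because $B>0$. By the Lemma, $\mathcal C_R$ thus falls from one to zero for almost every $R$ in both cases, so both time scales are sharp. In physical units they are
$$t_*\sim(\Gamma\omega)^{-1/2}\ \ \text{(balanced)},\qquad t_*\sim\Gamma^{-3/5}\omega^{-2/5}\ \ \text{(unbalanced)}.$$

The balanced width in Eq. (6) has the form known from Gaussian monitoring [12,13]. It describes both the $n^{-1/2}$ narrowing and the plateau seen in Ref. [5]. In the unbalanced case the superposition disappears before the plateau is reached.

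The next two sections prove the theorem.

## IV. Reduction to two wave packets

We first show that the delocalized state can be replaced by a random pair of Gaussian packets at mirror positions. Constants $c$ may depend on $s$, $\psi_0$ and the scattering model, but not on $\tau$ or on the parameters $L$ and $J$ introduced below. Constants $c_L$ may also depend on $L$.

*Stability.* For a joint density $p$ of some data $\mathcal D$ and the final configuration, consider
$$\mathcal F[p]=\int d\mathcal D\;p(\mathcal D)\,\Phi\big[p(\cdot\,|\mathcal D)\big],\tag{13}$$
where $\Phi$ is bounded and Lipschitz in the $L^1$ norm. For (ii) we take $\Phi$ to be a Lipschitz function of $w_+$. For (i) we take the distance in that statement, minimized over the allowed centers.

The mean $L^1$ distance between two conditional densities is at most twice the distance between the joint densities. So $\mathcal F$ is Lipschitz in $p$, and hence in the norm of the amplitude, uniformly in $\tau$. The evolution (2) is an isometry, and the claimed limits are continuous in $\varrho\in L^1$. We may therefore assume that $\psi_0$ is smooth with compact support in $\mathcal E_0$.

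*The particles move little.* For any amplitude $\Psi$, summing over the next outcome gives
$$\|PM\Psi\|^2=\|P\Psi\|^2+2\operatorname{Re}\langle P\Psi,f\Psi\rangle+\big\langle\Psi,\|\nabla M\|^2\Psi\big\rangle .\tag{14}$$
Thus $\|P\Psi_j\|\le c\sqrt{j+1}$ in the balanced case, and $\|P\Psi_j\|\le c(j+1)$ in general. With our choice of $\epsilon$, both cases give $\tau\sum_{j\le n}\|P\Psi_j\|\le c\epsilon$ and $n\tau\le c\epsilon^2$.

Let $V_{nj}$ be the isometry that takes $\Psi_j$ to $\Psi_n$. A plane wave $e^{i\kappa\cdot R}$ commutes with $M$, and
$$\|[e^{i\kappa\cdot R},U]\Psi\|\le\tau\big(|\kappa|\,\|P\Psi\|+|\kappa|^2/2\big).$$
Summing over the steps, and using the trivial bound 2 when $\epsilon|\kappa|>1$, we obtain
$$\big\|[e^{i\kappa\cdot R},V_{nj}]\Psi_j\big\|\le c\,\epsilon|\kappa| .\tag{15}$$
In particular the distribution of the final configuration converges weakly to $\varrho$. Fix a compact $G$-invariant neighborhood $\mathcal K\subset\mathcal E_0$ of the support of $\varrho$. The final configuration lies in $\mathcal K$ with probability tending to one.

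*The record locates the orbit.* Enumerate the rational boxes in $\mathbb R^d$. Let $T(y)\in\ell^2$ have $l$th component $2^{-l}$ if $y$ lies in the $l$th box, and zero otherwise. Put $\Theta(R)=\mathbb E_RT$ and $\bar T=n^{-1}\sum_jT(y_j)$. Then
$$(\bar T-\Theta)\Psi_n=\frac1n\sum_jV_{nj}\big(T(y_j)-\Theta\big)\Psi_j+\frac1n\sum_j[V_{nj},\Theta]\Psi_j .$$
The terms of the first sum are mutually orthogonal, because $\int dy\,|M_y|^2(T(y)-\Theta)=0$. The function $\Theta$ is a superposition of plane waves with bounded wave vectors and finite total weight, so Eq. (15) bounds the second sum. Hence $\mathbb E|\bar T-\Theta(R)|^2\le c\epsilon^2$.

By the Lemma, $\Theta$ separates the $G$-orbits in $\mathcal K$ and has injective derivative there. Compactness then gives $\operatorname{dist}(R,GR')\le c|\Theta(R)-\Theta(R')|$ on $\mathcal K$. Choose $\hat R\in\mathcal K$, as a measurable function of the record, to minimize $|\bar T-\Theta(\hat R)|$. It follows that
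$$\mathbb E\big[\operatorname{dist}(R,G\hat R);\ R\in\mathcal K\big]\le c\epsilon .\tag{16}$$

*A fictitious coarse measurement.* Let $\phi$ be the positive square root of $\mathcal N(0,L^2\epsilon^2)$, with $L$ large and fixed. The isometry
$$(W\psi)(a,R)=\phi(R-a)\psi(R)$$
describes a position measurement of resolution $L\epsilon$ and outcome $a$. Suppose that it is made at the end of the experiment, and that only the orbit $Ga$ is added to the data.

This extra datum can be simulated from the record, by adding the same Gaussian noise to $\hat R$ in place of $R$. By Eq. (16), and because $G$ acts by isometries, the simulation changes the joint density of record, orbit and $R$ by at most $c/L+o(1)$. A datum simulated from the record does not change $\mathcal F$. So revealing $Ga$ changes $\mathcal F$ by at most $c/L+o(1)$.

The measurement can also be moved to the start. Fourier transforming in $a$ and using Eq. (15), we find
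$$\|WV_{n0}\psi_0-V_{n0}W\psi_0\|^2=\int d\kappa\,|\hat\phi(\kappa)|^2\,\big\|[e^{-i\kappa\cdot R},V_{n0}]\psi_0\big\|^2\le c/L^2 .\tag{17}$$
Lastly, $\phi(R-a)\psi_0(R)$ differs from $\phi(R-a)\psi_0(a)$ by at most $cL\epsilon$ in norm.

Up to an error $c/L+o(1)$, we have thus reached the following problem. A point is drawn from $\varrho$, its orbit is revealed, and the system starts in a Gaussian packet centered on that point. Permuted packets produce identical records and permuted final states. It therefore suffices to fix $a\in\mathcal E_0$ with $\chi(a)=1$, and to study packets at $\pm a$ with prior weights proportional to $\varrho(\pm a)$. The average over $a$ is then taken by dominated convergence.

## V. Scattering from the two wave packets

From now on $F$, $B$ and $f$ are evaluated at $a$. We describe the packet at $-a$ in reflected coordinates. It then starts in the same state as the packet at $a$ and evolves with $\overline M$ in place of $M$, which reverses $\beta$ and $f$.

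*Local coordinates.* For the packet at $a$, remove the mean momentum $jf$ and the displacement $\Delta_j=\tau j(j-1)f/2$ by a Galilean transformation. Write $R=a+\Delta_j+\epsilon x$, $p=-i\nabla_x$ and $H=p^2/2$. Up to a phase, step $j$ consists of $e^{-i\tau H/\epsilon^2}$ followed by multiplication by
$$\mathsf M_j(x)=M(a+\Delta_j+\epsilon x)\,e^{-i\epsilon f\cdot x}.$$
The initial state $\phi_L$ is the square root of $\mathcal N(0,L^2)$. Since $|\Delta_j|\le c\epsilon$,
$$\|\nabla\mathsf M_j\|\le c\epsilon,\qquad\|\nabla^2\mathsf M_j\|\le c\epsilon^2,\qquad|\langle\mathsf M_j,\nabla\mathsf M_j\rangle|\le c\epsilon^2(1+|x|).\tag{18}$$

*Grouping the probes.* In these units probe $j$ acts at time $t_j=j\tau/\epsilon^2\le s$. Suppose that the probes act instead at nondecreasing times $t_j'\in[0,s]$, with $|t_j-t'_j|\le h\le s$. We claim that the final amplitudes satisfy
$$\|\Xi-\Xi'\|^2\le c_Lh .\tag{19}$$

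By Eqs. (14) and (18), each probe multiplies $\|\Xi\|^2+\|x\Xi\|^2+\|p\Xi\|^2$ by at most $1+c\epsilon^2$. Free motion for a time $t$ multiplies it by at most $e^{c|t|}$. It therefore stays below $c_L$ throughout both evolutions.

Pass to the interaction picture, with $\mathsf M(t)=e^{itH}\mathsf M_je^{-itH}$, so that
$$\dot{\mathsf M}(t)=e^{itH}\big(\nabla\mathsf M_j\cdot p-\tfrac i2\nabla^2\mathsf M_j\big)e^{-itH}.$$
Step $j$ changes the overlap of the two amplitudes by
$$\int_{t_j'}^{t_j}dt\;\big\langle\mathsf M(t'_j)\Xi',\dot{\mathsf M}(t)\Xi\big\rangle .$$
Equation (18) gives $\|\dot{\mathsf M}\Xi\|\le c_L\epsilon$, and likewise for $\Xi'$. Replacing $\mathsf M(t_j')$ by $\mathsf M(t)$ thus changes the integrand by at most $c_L\epsilon^2h$. After this replacement, the last two bounds in Eq. (18) make the integrand at most $c_L\epsilon^2$.

Summing over the $n\le s/\epsilon^2$ steps shows that the overlap differs from one by at most $c_Lh$. The return from the interaction picture is covered by $\|(e^{-ihH}-1)\Xi\|^2\le h\|p\Xi\|^2$. This proves Eq. (19).

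In the unbalanced case $t_n\le s\epsilon$, so Eq. (19) lets us drop the remaining free motion altogether. In the balanced case we divide $[0,s]$ into $J$ blocks of length $h=s/J$, and let all probes of block $b$ act at time $bh$. The error in $\mathcal F$ is at most $c_LJ^{-1/2}$.

*A block of probes is Gaussian.* The next step is Le Cam's local asymptotic normality argument [16], applied to amplitudes. Let the outcomes be independent with the reference law $\mathbb P_a=|M_y(a)|^2dy$. This law is the same for $a$ and $-a$, and it is equivalent to $dy$ by the Lemma. For bounded vectors $x_j$ put
$$u_j=\frac{M_{y_j}(a+\epsilon x_j)}{M_{y_j}(a)}-1=\epsilon\,\ell_{y_j}\cdot x_j+\delta_j,\qquad \ell=\alpha+i\beta .$$

Smoothness of $M$ in $L^2(dy)$ gives $\mathbb E|\ell|^2<\infty$ and $\mathbb E|\delta_j|^2\le c\epsilon^4$. Consider sums over at most $s/\epsilon^2$ probes. In probability, $\max|u_j|\to0$, $\sum|u_j|^2$ stays bounded, $\sum(\delta_j-\mathbb E\delta_j)\to0$, and $\sum u_j^2-\epsilon^2\sum\mathbb E(\ell\cdot x_j)^2\to0$. Normalization gives $\operatorname{Re}\mathbb Eu_j=-\frac12\mathbb E|u_j|^2$, and $\mathbb Eu_j$ is real in the balanced case.

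Expanding the logarithm to second order, we get
$$\sum_j\ln(1+u_j)=\epsilon\sum_j\ell_{y_j}\cdot x_j-\frac{\epsilon^2}4\sum_jx_j\cdot Fx_j+o_{\mathbb P}(1).\tag{20}$$
The real part of this equation always holds, and the imaginary part holds in the balanced case.

Consider the balanced case. Let $K_b(x)$ be the product of $M_{y_j}(a+\epsilon x)/M_{y_j}(a)$ over block $b$, and let $\zeta_b+i\eta_b=\epsilon\sum\ell_{y_j}$. For each $x$, Eq. (20) gives $K_b-\tilde K_b\to0$ in probability, where
$$\tilde K_b(x)=\exp\big[(\zeta_b\pm i\eta_b)\cdot x-h\,x\cdot Fx/4\big].\tag{21}$$
The lower sign belongs to the mirror branch. By the central limit theorem, $\zeta_b$ and $\eta_b$ converge to independent centered Gaussians with covariances $hF/4$ and $hB/4$.

We need this convergence for the whole wavefunction. The variable $|K_b(x)|^2$ has mean one, and so does its limit in distribution. It is therefore uniformly integrable. On the event $|\zeta_b|+|\eta_b|\le\Lambda$, the function $\tilde K_b$ is bounded uniformly in $x$. Hence the mean of $|K_b(x)-\tilde K_b(x)|^2$, restricted to this event, is bounded in $x$ and tends to zero pointwise.

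Now replace the factors $K_b$ by $\tilde K_b$ one at a time, starting with the earliest, and impose the cutoff $\Lambda$ on blocks up to $b$. The state entering block $b$ is independent of that block and is bounded by a fixed Gaussian. The later exact factors preserve the mean squared norm. By dominated convergence, each replacement has vanishing mean squared error. Letting $\Lambda\to\infty$, we conclude that the final wavefunction of each branch differs from its Gaussian version by a norm that tends to zero in probability.

In the unbalanced case only moduli matter. The same argument applies to a single block with $x_j=x\pm\Delta_j/\epsilon$, where $\Delta_j/\epsilon=\xi(j\epsilon^2)+O(\epsilon^2)$ and $\xi(t)=ft^2/2$.

The squared norms of the two branches have mean one and converge jointly in distribution. We identify their limits below as likelihood ratios of Gaussian models, so the limits also have mean one. The squared norms are therefore uniformly integrable, and we may pass to the limit in $\mathcal F$. The packet centers lie within $O_{\mathbb P}(\epsilon)$ of $\pm a$, so asymptotically each packet lies in its own region $\chi=\pm1$. Since $F$ is continuous on $\mathcal E_0$, evaluating $\Sigma$ at $a$ or at $R_+$ makes no difference.

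*The unbalanced limit.* By Eq. (20), the limiting likelihood is that of observing the signal $x\pm\xi(t)$, for $0\le t\le s$, in white noise of covariance $F^{-1}$. The offset $x$ has distribution $\mathcal N(0,L^2)$.

The two branches thus give Gaussian records with a common covariance $C$ and opposite means $\pm\xi$. For such a pair, put $Q=\xi\cdot C^{-1}\xi$. The log-likelihood ratio in favor of the true branch is distributed as $2Q+2\sqrt QZ$, and the integral of the geometric mean of the two densities is $e^{-Q/2}$. Bayes' rule then gives Eq. (7), and the overlap gives Eq. (9) with $\mathcal C_R=\mathbb Ee^{-Q/2}$.

In the present case
$$Q=\min_x\Big[\int_0^s(\xi-x)\cdot F(\xi-x)\,dt+\frac{|x|^2}{L^2}\Big]\ \xrightarrow{L\to\infty}\ \Big(\frac1{20}-\frac1{36}\Big)s^5f\cdot Ff=\frac{s^5}{45}f\cdot Ff .$$
The covariance of $x$ given the record and the branch is $(sF+L^{-2})^{-1}$, which tends to $(sF)^{-1}$. This completes the unbalanced case.

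*The balanced limit.* Set $Y_b=2(hF)^{-1}\zeta_b$. Equation (21) describes a Gaussian position measurement with outcome $Y_b$ and error covariance $(hF)^{-1}$, followed by a known kick $\pm\eta_b$. Its normalization is relative to the reference law $\mathcal N(0,(hF)^{-1})$ of $Y_b$.

Such a measurement multiplies the Wigner function by the Gaussian likelihood and convolves it in momentum with a Gaussian of covariance $hF/4$ [11]. Given the $\eta_b$, the outcomes therefore have the law of
$$Y_b=x_0+bh\,p_0+\sum_{b'<b}(b-b')h\,\gamma_{b'}+e_b\pm\xi_b,\qquad \xi_b=\sum_{b'<b}(b-b')h\,\eta_{b'} .\tag{22}$$
Here $x_0$, $p_0$, $\gamma_b$ and $e_b$ are independent centered Gaussians, with covariances $L^2$, $1/(4L^2)$, $hF/4$ and $(hF)^{-1}$ respectively.

We again have a common covariance $C$ and opposite means, so Eqs. (7) and (9) follow as before. Now $\xi$ is itself Gaussian, with a law that is the same in both branches. Thus
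$$\mathbb Ee^{-zQ/2}=\left[\frac{\det C}{\det(C+z\operatorname{Cov}\xi)}\right]^{1/2}.\tag{23}$$

Rescale $Y_b$ by $(hF)^{1/2}$ and regard sequences as step functions on $[0,s]$. Let $(\mathcal Iv)(t)=\int_0^t(t-t')v(t')\,dt'$ and $\mathcal G=\mathcal I\mathcal I^\dagger$. The discrete version of $\mathcal I$ converges to $\mathcal I$ in Hilbert–Schmidt norm as $J\to\infty$. Hence $C+z\operatorname{Cov}\xi$, minus the identity, converges in trace norm to
$$F\otimes\Big(L^2|1\rangle\langle1|+\frac{|t\rangle\langle t|}{4L^2}\Big)+A_z\otimes\mathcal G,\qquad A_z=\tfrac14F^{1/2}(F+zB)F^{1/2},$$
and the determinants converge.

Let $\Pi$ be the projector onto functions of zero mean. Taking the Schur complement of the constant functions shows that, as $L\to\infty$, the determinant is asymptotic to
$$\det(sL^2F)\,\det(1+A_z\otimes\Pi\mathcal G\Pi).$$
The first factor cancels in Eq. (23).

We evaluate the second factor by Hadamard factorization, a standard method for such determinants [17]. For $s=1$, the equation $\Pi\mathcal G\Pi v=u^{-4}v$ is equivalent to
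$$v''''=u^4v,\qquad v'(0)=v'''(0)=v''(1)=v'''(1)=0 .$$
The conditions at zero leave a combination of $\cosh ut$ and $\cos ut$. Those at one admit a nonzero solution, unique up to scale, exactly when
$$\cosh u\sin u+\sinh u\cos u=2u\,S(-4u^4)=0 .$$
These zeros are simple, because the derivative $2\cosh u\cos u$ does not vanish at them. Since $S$ has order $1/4$ and $S(0)=1$, it equals the product over its zeros. Restoring $s$ gives
$$\det(1+\lambda\,\Pi\mathcal G\Pi)=S(4\lambda s^4).\tag{24}$$
Diagonalizing $A_z$ now yields Eq. (8). The limit is continuous at $z=0$, so $Q$ converges in distribution.

For the width, write a packet as $\exp(-x\cdot\Omega x/2+\text{linear terms})$. One block maps $\Omega$ to $(\Omega^{-1}+ih)^{-1}+hF/2$, starting from $\Omega=1/(2L^2)$. As $J\to\infty$ and then $L\to\infty$, this becomes $\dot\Omega=F/2-i\Omega^2$ with $\Omega(0)=0$. The solution is
$$\Omega(s)=\tfrac{1-i}2F^{1/2}\tanh\big(\tfrac{1+i}2sF^{1/2}\big),$$
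and $\Sigma=(2\operatorname{Re}\Omega)^{-1}$ is Eq. (6).

Apart from terms that vanish with $\tau$, the errors made along the way total at most $c/L+c_LJ^{-1/2}$. Taking $\tau\to0$, then $J\to\infty$, then $L\to\infty$ completes the proof. ∎

## VI. Three particles and many

As an example we take particles on a line, probed at normal incidence with isotropic scattering in a plane. Then $k=\sin\theta$, the scattering is balanced, and $\int k^2d\nu=1/2$.

The matrices $F$ and $B$ can be found explicitly when the particles are many wavelengths apart. Dilate a configuration whose separations $r_{jN}$ are rationally independent. By the Riemann–Lebesgue lemma and Weyl's criterion, the relative phases of the waves $e^{ikr_j}$ become uniformly distributed and independent of $k$. Also $\nabla M_\varnothing\to0$. It follows that $F+B\to2g^2$ times the identity on $\mathcal E$, and
$$F_{jl}\to2g^2\big\langle\sin(\varphi_j-\vartheta)\sin(\varphi_l-\vartheta)\big\rangle,\qquad \vartheta=\arg\sum_je^{i\varphi_j},$$
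where the $\varphi_j$ are independent uniform phases.

This matrix is permutation symmetric and has zero row sums. On $\mathcal E$ it is therefore $2g^2\lambda_N$ times the identity, with $\lambda_N=\frac N{N-1}\langle\sin^2(\varphi_1-\vartheta)\rangle$. Let $b$ be the modulus of the sum of the other $N-1$ waves. The average of $b^2\sin^2\varphi/(1+b^2+2b\cos\varphi)$ over $\varphi$ is $\frac12\min(1,b^2)$. Thus
$$\lambda_N=\frac N{2(N-1)}\big\langle\min(1,b^2)\big\rangle,\qquad\lambda_3=1-\frac{3\sqrt3}{4\pi},\qquad\lim_{N\to\infty}\lambda_N=\frac12 .\tag{25}$$
This number is the fraction of the available position information that far-field detection collects.

In terms of $v=\sqrt{2\Gamma\omega}\;t$, Eq. (10) becomes
$$\mathcal C=\left[\lambda_N^{-1/4}\,\frac{\sinh(\lambda_N^{1/2}v)+\sin(\lambda_N^{1/2}v)}{\sinh(\lambda_N^{1/4}v)+\sin(\lambda_N^{1/4}v)}\right]^{(N-1)/2}.\tag{26}$$
This has no adjustable parameter and no longer depends on the configuration. For three particles its tail decays at the rate $(\lambda_3^{1/4}-\lambda_3^{1/2})\sqrt{2\Gamma\omega}\approx0.11\sqrt{2\Gamma\omega}$.

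For $N\to\infty$ at fixed $Nv^4$, Eq. (26) tends to
$$\mathcal C=\exp\big(-N\Gamma^2\omega^2t^4/240\big).$$
With the limits taken in this order, the lifetime falls only as $N^{-1/4}$.

## VII. Discussion and conclusion

The mirror superposition is not protected by a Zeno effect. Faster scattering produces both more recoil and finer resolution, and the branches are told apart when they have moved by only a small fraction of a wavelength. For the same reason, a fixed bounded interaction between the particles leaves the theorem unchanged. It alters the amplitude by at most $cn\tau$, which tends to zero.

In the balanced case the decay is driven by $B$, the part of the quantum Fisher information that the detector fails to collect. This part returns to the particles as kicks that do not respect the mirror symmetry. The decay therefore depends on the detector as well as on the interaction.

To see this, suppose the outgoing modes $k$ and $-k$ are combined on a beam splitter, so that standing waves are detected as in cavity schemes [18]. The record-averaged evolution is unchanged. The jump operators, however, become $\sum_j\cos(k\cdot r_j)$ and $\sum_j\sin(k\cdot r_j)$ in laboratory coordinates, and each has definite parity. A state of definite parity then keeps $w_+=w_-=1/2$ at all times, even with free evolution.

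Our results are exact limits at fixed $N$ and $g$, and we have not given error bounds at finite $\tau$. As in Ref. [5], the non-scattering amplitude is real, so conservative forces mediated by the probes are omitted. We have also assumed that every probe is detected. This is needed to observe the coherence, since the relative phase of the branches depends on the record [6].

In conclusion, scattering takes an arbitrary initial state to at most two Gaussian branches at mirror positions, and recoil then selects one of them. The statistics of that selection are given in closed form by Eqs. (7)–(11).
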